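\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\diam}{\mathrm{diam}}

\title{Approximating Minimum Weight Euclidean $(1+\eps)$-Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a finite set $S\subset\R^d$ and $\eps>0$, how well can one approximate the minimum weight of a Euclidean $(1+\eps)$-spanner for $S$, if the stretch may not be relaxed? The best ratio known so far, $O_d(\eps^{-d}\log\eps^{-1})$, comes from comparing the greedy spanner with a minimum spanning tree. We show that the greedy spanner is in fact an $O_d(\eps^{-(d+3)/2}\log^2\eps^{-1})$-approximation, even against spanners with Steiner points, and that its ratio is $\Omega_d(\eps^{1-d/2})$. This determines the exponent up to an additive constant. The ratio is $o(\eps^{-d})$ in every dimension $d\geq2$, which answers a question of T\'oth.

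We also show that an exponent linear in $d$ is unavoidable: For every $d\geq16$ and every sufficiently small fixed $\eps$, it is NP-hard to approximate the minimum weight within a factor of $\Omega_d(\eps^{-(d-15)/24})$. Consequently, the best polynomial-time approximation ratio is $\eps^{-\Theta(d)}$ for $d\geq 16$, unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a finite set of points in $\R^d$, and let $t\geq1$. A geometric graph on $S$ is a \emph{$t$-spanner} if any two points $p,q\in S$ are joined by a path of weight at most $t\,\|pq\|$. A \emph{Steiner $t$-spanner} meets the same requirement, but it may have additional vertices anywhere in $\R^d$. The weight $\|H\|$ of a geometric graph $H$ is the total length of its edges. For a given $\eps>0$, we write $\OPT(S)$ for the minimum weight of a $(1+\eps)$-spanner, and $\OPT^*(S)\leq \OPT(S)$ for the infimum over Steiner $(1+\eps)$-spanners.

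The \emph{greedy spanner}~\cite{ADDJS93} examines the pairs $uv$ by nondecreasing length, and inserts the edge $uv$ whenever the current graph has no $uv$-path of weight at most $(1+\eps)\|uv\|$. Its \emph{lightness}, that is, its weight divided by that of a minimum spanning tree (MST), is $O_d(\eps^{-d}\log\eps^{-1})$, and some point sets force lightness $\Omega_d(\eps^{-d})$ on every spanner~\cite{LS19}. Tight worst-case bounds are also known for the weight of spanners in the unit cube~\cite{Toth22}.

\paragraph{Lightness versus Approximation Ratio.}
Worst-case bounds say little about a given instance, where the natural benchmark is $\OPT(S)$. Computing it is NP-hard, already in the plane~\cite{CC13}. Every spanner is at least as heavy as an MST, so the lightness bound is also an approximation ratio, and no better ratio was known. T\'oth~\cite{Toth22} asked whether the greedy algorithm, or his \textsc{SparseYao} algorithm, achieves ratio $o_d(\eps^{-d})$. Le, Solomon, Than, T\'oth, and Zhang~\cite{LSTTZ24} asked whether some polynomial-time algorithm achieves a ratio that does not depend on $\eps$. They obtained weight $O(\OPT(S))$ at the larger stretch $1+2^{O(\log^*(d/\eps))}\eps$. Such a guarantee cannot be turned into one for stretch $1+\eps$ by rescaling $\eps$, since this also changes the benchmark.

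\paragraph{Contributions.}
Our first result answers T\'oth's question for the greedy algorithm. It nearly halves the exponent, and it holds against the stronger benchmark $\OPT^*$.

\begin{theorem}\label{thm:upper}
Let $d\geq2$ be a constant, and put $\gamma_d=\min\{\frac{3d+1}{4},\frac{d+3}{2}\}$. For every sufficiently small $\eps>0$ and every finite $S\subset\R^d$, the greedy $(1+\eps)$-spanner for $S$ has weight
\[O_d\left(\eps^{-\gamma_d}\log^2\eps^{-1}\right)\cdot\OPT^*(S).\]
\end{theorem}

Note that $\gamma_d<d$ for all $d\geq2$. The leading term $d/2$ in the exponent cannot be improved, even against $\OPT$.

\begin{theorem}\label{thm:lower}
For every constant $d\geq3$ and every sufficiently small $\eps>0$, there is a set $S\subset\R^d$ whose greedy $(1+\eps)$-spanner has weight $\Omega_d(\eps^{1-d/2})\cdot\OPT(S)$.
\end{theorem}

The reason for the exponent $d/2$ is easy to see on a single scale. Cover $S$ by boxes of side $\sqrt\eps\,L$. Between two boxes that each contain $K$ points at resolution $\eps L$, the greedy spanner has $O(K^2)$ edges of length about $L$, and a box has $O(\eps^{-d/2})$ such partners. On the other hand, every spanner must pay for about $K^2$ different paths \emph{inside} each box, up to a factor $\eps^{-O(1)}$. The difficulty is that there may be arbitrarily many scales, and the same part of an optimal spanner may serve all of them. Two charging schemes (Lemmas~\ref{lem:tubes} and~\ref{lem:rich}) sum over the scales with no dependence on $|S|$ or on the spread of $S$.

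Our last result shows that no efficient algorithm can remove the dimension from the exponent.

\begin{theorem}\label{thm:hard}
For every $d\geq16$ there is a $c_d>0$ such that, for every sufficiently small fixed rational $\eps>0$, it is NP-hard to approximate $\OPT(S)$, for sets $S\subset\mathbb{Q}^d$, within a factor of $c_d\,\eps^{-(d-15)/24}$.
\end{theorem}

\begin{corollary}\label{cor:main}
Unless $\mathrm{P}=\mathrm{NP}$, for every $d\geq16$ and all sufficiently small rational $\eps$, the best polynomial-time approximation ratio for minimum weight $(1+\eps)$-spanners in $\R^d$ is $\eps^{-\Theta(d)}$.
\end{corollary}

We do not determine the constant in this exponent: The bounds leave it between $1/24$ and $1/2$ as $d\to\infty$.

\paragraph{Further Related Previous Work.}
Le et al.~\cite{LSTTZ24} showed that the ratio of the greedy algorithm is $\Omega(\eps^{-1})$ in the plane, using points on a circular arc. The construction for Theorem~\ref{thm:lower} also places its points along a slightly bent arc. Approximations with relaxed stretch are known for planar graphs as well~\cite{LSTTZ25}.

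With Steiner points, the worst-case lightness for $d\geq3$ is $\Omega(\eps^{-d/2})$~\cite{BT22} and $\tilde O(\eps^{-(d+1)/2})$~\cite{LS23}. Together with~\cite{LS19}, this gives instances with $\OPT/\OPT^*=\tilde\Omega(\eps^{-(d-1)/2})$. Theorem~\ref{thm:upper} implies that Steiner points cannot save much more on any instance: The largest value of $\OPT/\OPT^*$ is $\eps^{-d/2\pm O(1)}$.

We use several known ideas. Lemma~\ref{lem:weigh} is a variant of the isolation and leapfrog theorems of Das, Narasimhan, and Salowe~\cite{DNS95} (see also~\cite{NS07}), and like them it rests on local exchanges in a Steiner tree. Bhore and T\'oth~\cite{BT22} bounded Steiner spanners from below by the edges nearly parallel to a given pair, and Le et al.~\cite{LSTTZ24} charged spanner edges to paths in an optimal solution. Our reduction uses Lenz's device of placing points on spheres in orthogonal subspaces~\cite{Erdos60}.

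\paragraph{Organization.}
Section~\ref{sec:lower} gives the lower bound for the greedy algorithm. Section~\ref{sec:tubes} shows that one greedy edge per $\sqrt\eps$-thin tube costs $O(\OPT^*)$ in total. Section~\ref{sec:boxes} handles the boxes that contain many points, and completes the proof of Theorem~\ref{thm:upper}. Section~\ref{sec:hard} presents the reduction, and Section~\ref{sec:con} lists open problems.

Throughout, $d$ is a constant, asymptotic notation hides dependence on $d$, and $\eps$ is smaller than a suitable constant depending on $d$. We put $t=1+\eps$, and call a $pq$-path \emph{short} if its weight is at most $t\,\|pq\|$.

\section{Lower Bound for the Greedy Spanner}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=d-2$, and write points as $(x,z,y)\in\R\times\R\times\R^m$. Fix a small constant $0<c\leq1/(2\sqrt m)$. Let $Y$ and $Y'$ be the vertex sets of regular subdivisions of the cube $[0,c]^m$, with spacings in $[10\eps,20\eps]$ and $[c\sqrt\eps,2c\sqrt\eps]$, respectively. With $h=\sqrt{7\eps/2}$, the set $S$ consists of four \emph{layers}:
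\[
S_0=\{(0,0)\}\times Y,\quad S_1=\{(1,h)\}\times Y',\quad S_2=\{(2,h)\}\times Y',\quad S_3=\{(3,0)\}\times Y.
\]
Suppose that the projection of a path to the $(x,z)$-plane has length $\lambda$, and the $y$-coordinates of its endpoints are at distance $\Delta$. Then its weight is at least $\sqrt{\lambda^2+\Delta^2}$, with equality if $y$ varies linearly along the projection.

\smallskip\noindent\textbf{Forced edges.}
Let $p$ and $q$ be in different layers. The distance to $q$ is $\frac12$-Lipschitz on the layer of $p$. So every other point $p'$ in that layer satisfies $\|pp'\|+\|p'q\|-\|pq\|\geq5\eps>\eps\|pq\|$. By symmetry, a short $pq$-path has no interior vertex in the layer of $p$ or $q$. If the layers are consecutive, it cannot visit another layer either. Hence every $t$-spanner contains all edges between consecutive layers.

\smallskip\noindent\textbf{Paths with two edges.}
In the $(x,z)$-plane, the layer sequences $S_0S_1S_2$ and $S_0S_2S_3$ have stretch at most $1+\frac{7}{16}\eps+O(\eps^2)$ and $1+\frac78\eps$, respectively. The same bounds hold in $\R^d$ if the middle vertex has the optimal $y$-coordinate. Rounding it to $Y'$ adds $O(c^2\eps)$ to the weight, since the weight has zero gradient and bounded Hessian there. If $c$ is small enough, then all pairs in $S_0\times S_2$, $S_1\times S_3$, and $S_0\times S_3$ have short paths with two edges.

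\smallskip\noindent\textbf{The greedy spanner.}
The forced edges are shorter than $2$, so they are present when the pairs in $S_0\times S_2$ and $S_1\times S_3$ are examined. None of these pairs becomes an edge. A short path from $p\in S_0$ to $q\in S_3$, other than the edge $pq$, must therefore start with an edge to $S_1$ and end with an edge from $S_2$. Its projection has length at least $1+2\sqrt{1+h^2}$, and so its weight is at least
\[\sqrt{9+21\eps-O(\eps^2)+\Delta^2}>t\sqrt{9+\Delta^2},\]
since $\Delta\leq\frac12$. This is a contradiction. The greedy spanner thus contains all of $S_0\times S_3$, and has weight $\Omega(\eps^{-2m})$.

\smallskip\noindent\textbf{A lighter spanner.}
Take all edges incident to $S_1\cup S_2$, and all edges of length at most $C\sqrt\eps$ within $S_0$ and within $S_3$, for a large constant $C$. The weight is $O(\eps^{-3m/2})$. It remains to check the longer pairs $pq$ within $S_0$ or $S_3$. Cut $pq$ into equal pieces of length $\ell\in[\frac C4\sqrt\eps,\frac C2\sqrt\eps]$, and round the division points to the grid. Each edge of the resulting path exceeds its projection to $pq$ by $O(\eps^2/\ell)=O(\eps\ell/C^2)$, so the path is short. The ratio of the two weights is $\Omega(\eps^{-m/2})$.
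\end{proof}

\section{Greedy Edges in Distinct Tubes}\label{sec:tubes}

In this section and the next, $G$ is the greedy $t$-spanner for $S$, and $N$ is an arbitrary Steiner $t$-spanner for $S$. For every ordered pair $p,q\in S$, fix a simple short path $P_{pq}$ in $N$. Let $\tau$ denote its unit tangent vector, and let $\mathbf u_{pq}=(q-p)/\|pq\|$. The path stays within distance $\sqrt\eps\,\|pq\|$ of the line $pq$, and
\begin{equation}\label{eq:energy}
\int_{P_{pq}}\|\tau-\mathbf u_{pq}\|^2=2\left(\|P_{pq}\|-\|pq\|\right)\leq2\eps\,\|pq\|.
\end{equation}

\smallskip\noindent\textbf{Definitions.}
Let $\delta=10^{-5}$, and let $\mathcal W$ be a maximal set of unit vectors with pairwise angles at least $\delta\sqrt\eps/2$. For $w\in\mathcal W$, write points as $(x,y)$, where $x$ is the coordinate along $w$ and $y\in w^\perp$, and put
\[\phi_w(x,y)=(x,\,y/\sqrt\eps).\]
The \emph{slope} of a segment is $\|\Delta y\|/|\Delta x|$. Orient the edges of $G$ arbitrarily. An edge $e=uv$ has \emph{level} $j$ if $2^j\leq\|e\|<2^{j+1}$. Its \emph{direction} is a vector $w\in\mathcal W$ nearest to $\mathbf u_{uv}$, so that $\phi_w(e)$ has slope at most $\delta$. Its \emph{tube} is the triple $(w,j,D)$, where $D$ is the dyadic cube of side $2^j$ that contains $\phi_w(u)$.

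\begin{lemma}\label{lem:tubes}
If no two edges in $F\subseteq G$ have the same tube, then $\|F\|=O(\|N\|)$.
\end{lemma}

The implied constant does not depend on $\eps$. The idea is that, after stretching by $\phi_w$, the greedy edges of direction $w$ behave like those of a greedy spanner with constant $\eps$.

For a set $F$ of segments, an \emph{$F$-walk} is a polygonal walk in which each step either traverses an entire segment of $F$ or is an arbitrary segment, called a \emph{jump}. Its \emph{$c$-cost} is the length of the traversed segments plus $c$ times the length of the jumps.

\begin{observation}\label{obs:leap}
Let $uv\in G$, and let $F$ be the set of edges inserted before $uv$. Every $F$-walk from $u$ to $v$ has $t$-cost at least $t\,\|uv\|$.
\end{observation}
\begin{proof}
After merging consecutive jumps, every jump joins two points in $S$. If one of them has length at least $\|uv\|$, we are done. Otherwise all jumps were examined before $uv$, and can be replaced by short paths in $F$. But $F$ contains no short $uv$-path.
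\end{proof}

\subsection{A Weighing Lemma}

\begin{lemma}\label{lem:weigh}
Let $L_j=\lambda\cdot32^j$ for some $\lambda>0$. Let $F=\bigcup_jF_j$ be a finite set of segments in $\R^d$ such that, for every $j$:
\begin{enumerate}[(a)]
\item the segments in $F_j$ have lengths in $[L_j,3L_j]$ and pairwise distances at least $100L_j$;
\item for all $uv\in F_j$, every $(\bigcup_{i<j}F_i)$-walk from $u$ to $v$ has $2$-cost at least $(1+\delta)\|uv\|$.
\end{enumerate}
If a geometric graph $\Gamma$ connects the two endpoints of each segment in $F$, then $\|F\|=O(\|\Gamma\|)$.
\end{lemma}
\begin{proof}
Both conditions pass to subsets of $F$, so we may assume that $\Gamma$ is connected. Let $J$ be the largest index with $F_J\neq\emptyset$, and let $o$ be an endpoint of a segment in $F_J$. Let $V_j$ consist of $o$ and the endpoints of the segments in $\bigcup_{i\geq j}F_i$. Let $\Phi_j$ be the infimum $2$-cost of a connected network that spans $V_j$ and is made of jumps and segments in $\bigcup_{i<j}F_i$. We have $0\leq\Phi_j\leq2\|\Gamma\|$. We claim that
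\begin{equation}\label{eq:drop}
\Phi_{j+1}\leq\Phi_j-\frac{\delta L_j}{8}\left(|F_j|-2|V_{j+1}|\right).
\end{equation}

Put $L=L_j$, and let $T$ be a tree admissible for $\Phi_j$. By subdividing jumps, we may assume that each edge of $T$ has cost at most $L/8$. Let $T'$ be the minimal subtree spanning $V_{j+1}$. Let $Z$ consist of $V_{j+1}$ and the vertices of degree at least $3$ in $T'$; then $|Z|\leq2|V_{j+1}|$. Call $uv\in F_j$ \emph{free} if the ball of radius $20L$ centered at $u$ misses $Z$. These balls are disjoint by (a), so at least $|F_j|-2|V_{j+1}|$ segments are free. For a free segment $uv$, consider the paths in $T$ from $u$ and $v$ to $T'$, and let $u'$ and $v'$ be their endpoints in $T'$.

\smallskip\noindent\textbf{Case 1: One of the two paths has cost at least $\delta L/8$.}
Then $T\setminus T'$ has cost at least $\delta L/8$ in the ball around $u$. We save this amount by passing from $T$ to $T'$.

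\smallskip\noindent\textbf{Case 2: Both paths have cost less than $\delta L/8$.}
We process these segments one by one, starting with the network $T'$. Follow a simple path from $u'$ to $v'$ in the current network until it reaches $v'$ or its cost reaches $5L$. This portion lies in the ball around $u$, where the network has not yet been modified. Its interior vertices have degree $2$ and are not in $V_{j+1}$. Delete the portion, and add a copy of the walk $u'\to u\to v\to v'$ that uses the segment $uv$. The network remains connected. The added cost is at most $\|uv\|+\delta L/4$. By (b), the deleted cost is at least $\min\{5L,\,(1+\delta)\|uv\|-\delta L/4\}$. So we save at least $\delta L/2$.

\smallskip
The final network is admissible for $\Phi_{j+1}$, which proves~\eqref{eq:drop}. Summation over $j\leq J$, with $|V_{j+1}|\leq1+2\sum_{i>j}|F_i|$, gives
\[
\sum_jL_j|F_j|\leq\frac{16}{\delta}\|\Gamma\|+3L_J+\frac{4}{31}\sum_iL_i|F_i|.
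\]
Since $L_J\leq\|\Gamma\|$, the lemma follows.
\end{proof}

\subsection{Stretching the Greedy Edges}

The next lemma verifies condition (b) after stretching.

\begin{lemma}\label{lem:stretch}
Let $uv\in G$ have direction $w$, and write $\phi=\phi_w$. Let $F$ be a set of edges $f\in G$ of direction $w$ with $\|\phi(f)\|\leq\|\phi(uv)\|/8$. Then every $\phi(F)$-walk from $\phi(u)$ to $\phi(v)$ has $2$-cost at least $(1+\delta)\|\phi(uv)\|$.
\end{lemma}
\begin{proof}
Scale so that $x$ increases by $1$ from $u$ to $v$; then $1\leq\|\phi(uv)\|\leq1+\delta^2$. Suppose that some walk has smaller cost, and parametrize it by arclength on $[0,\Lambda]$. Then $1\leq\Lambda\leq1+2\delta$. The jumps have total length at most $2\delta$, and so do the segments traversed with decreasing $x$. Call these steps \emph{bad}, and the others \emph{forward}.

A parameter is \emph{good} if, in every interval that contains it, the bad steps occupy a fraction of at most $\frac1{100}$. By the Hardy--Littlewood maximal inequality, the remaining parameters have measure at most $2\cdot100\cdot4\delta<0.01$. Consider the forward steps that contain a good parameter in $[\frac38,\frac58]$. Their total length is at least $0.24$. Each has length at most $0.13$, and lies in $[0.24,0.76]$. Repeatedly select a longest remaining one, and discard all others whose distance from it in $[0,\Lambda]$ is less than its length. The five-fold enlargements of the selected intervals cover all the steps considered, so the selected steps have total length at least $1/25$.

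The complement of the selected steps in $[0,\Lambda]$ consists of \emph{gaps}. Each gap $I$ is at least as long as an adjacent selected step, which contains a good parameter. So the bad steps occupy at most $|I|/50$ of $I$. Across $I$, the coordinate $x$ increases by at least $0.95\,|I|$, and $y$ changes by at most $(\delta+0.02)|I|$. Replace each gap by a single jump. All steps of the new walk increase $x$ and have slope at most $1/40$, and the selected segments account for an increase of at least $1/26$.

Now apply $\phi^{-1}$. A step that increases $x$ by $\xi$ has length at most $(1+\eps/3200)\,\xi$. We obtain an $F$-walk from $u$ to $v$ of $t$-cost at most
\[
\left(1+\frac{\eps}{3200}\right)\left(t-\frac{\eps}{26}\right)<t-\frac{\eps}{30}<t\,\|uv\|.
\]
All edges in $F$ are shorter than $uv$, so this contradicts Observation~\ref{obs:leap}.
\end{proof}

\subsection{Charging to Nearly Parallel Edges}

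\begin{proof}[Proof of Lemma~\ref{lem:tubes}]
Let $F_w$ be the set of edges in $F$ of direction $w$, and let $\Gamma=\phi_w\big(\bigcup_{uv\in F_w}P_{uv}\big)$. Partition $F_w$ into $O(1)$ classes according to the level modulo $5$, and the integer coordinates of the cube $D$ modulo $200$. The image of each class under $\phi_w$ satisfies (a), and it satisfies (b) by Lemma~\ref{lem:stretch}. Since $\phi_w$ does not decrease lengths, Lemma~\ref{lem:weigh} gives $\|F_w\|\leq C_0\|\Gamma\|$ for a constant $C_0\geq1$.

If an edge $g$ of $N$ makes angle $\theta$ with $w$, then $\|\phi_w(g)\|\leq(1+\sin\theta/\sqrt\eps)\,\|g\|$. Put $M=32C_0$, and let $N_w$ be the set of edges of $N$ with $\sin\theta\leq M\sqrt\eps$. They contribute at most $(1+M)\|N_w\|$ to $\|\Gamma\|$. On an edge of $P_{uv}$ outside $N_w$, we have $\|\tau-\mathbf u_{uv}\|\geq\sin\theta-\sqrt\eps\geq\frac12\sin\theta$, hence
\[
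1+\frac{\sin\theta}{\sqrt\eps}\leq\frac{2\sin^2\theta}{M\eps}\leq\frac{8\,\|\tau-\mathbf u_{uv}\|^2}{M\eps}.
\]
By~\eqref{eq:energy}, these edges of $P_{uv}$ contribute at most $16\|uv\|/M$. Therefore
\[\|F_w\|\leq C_0(1+M)\|N_w\|+\tfrac12\|F_w\|,\]
that is, $\|F_w\|=O(\|N_w\|)$. Each edge of $N$ belongs to $N_w$ for $O(1)$ vectors $w\in\mathcal W$, and summation over $w$ completes the proof.
\end{proof}

\section{Weight Analysis of the Greedy Spanner}\label{sec:boxes}

Let $k$ be the smallest power of two with $k^2\geq20\sqrt d/\eps$; thus $k=\Theta(\eps^{-1/2})$. All dyadic cubes are half-open. For a dyadic cube $Q$ of side $r_Q$, let $\nu(Q)$ be the number of its dyadic subcubes of side $r_Q/k$ that meet $S$. We write $cQ$ for the concentric cube of side $c\,r_Q$.

\subsection{Rich Cubes}

\begin{lemma}\label{lem:rich}
There is a constant $C_1$ such that, for every $K\geq C_1k$,
\[
\sum_{Q:\,\nu(Q)\geq K}r_Q=O\left(\frac{k^2\log k}{K^2}\right)\cdot\|N\|.
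\]
\end{lemma}
\begin{proof}
The sum is finite, as $\nu(Q)\leq2^d$ for all very small and all very large cubes. For each cube $Q$ in the sum, put $\sigma=r_Q/k$, and choose a set $X_Q$ of $\lceil K/2^d\rceil$ points in $S\cap Q$ with pairwise distances at least $\sigma$.

For distinct $p,q\in X_Q$, consider the points $x$ of $P_{pq}$ at which $\langle x-p,\mathbf u_{pq}\rangle$ attains a value in $[\frac13\|pq\|,\frac23\|pq\|]$ for the first time. The \emph{core} $C_{pq}$ consists of those that also satisfy $\|\tau-\mathbf u_{pq}\|\leq4\sqrt\eps$. By~\eqref{eq:energy}, its length is at least $(\frac13-\frac18)\|pq\|$. The core lies in $3Q$. It projects injectively to $pq$, with $\langle\tau,\mathbf u_{pq}\rangle\geq\frac12$, so its length in any set $Z$ is at most $2\,\diam(Z)$. Define a function on the edges of $N$ by
\[
f_Q(x)=\sum_{(p,q):\,x\in C_{pq}}\frac{r_Q}{\|pq\|}.
\]
With integrals taken along $N$, it has three properties:
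\begin{enumerate}[(i)]
\item $\int f_Q=\Omega(K^2r_Q)$;
\item $f_Q=O(k^2)$ in the interior of every edge;
\item $\int_{5Q'}f_Q=O(Kk\,r_{Q'})$ for every cube $Q'$ with $\diam(5Q')\leq\sigma/10$.
\end{enumerate}
Property (i) is immediate. For (ii), if $x\in C_{pq}$, then $p$ and $q$ lie within distance $\|pq\|$ of $x$, and within distance $O(\sqrt\eps\,r_Q)=O(\sigma)$ of the line spanned by the edge at $x$. So there are $O(4^i)$ such pairs with $2^i\sigma\leq\|pq\|<2^{i+1}\sigma$, and each contributes at most $k/2^i$. Summation over $1\leq2^i\leq O(k)$ gives (ii).

For (iii), fix $p$, and let $c$ be the center of $Q'$. If $C_{pq}$ meets $5Q'$, then $\|pq\|=\Theta(\|pc\|)$, and $q$ lies within distance $O(\sigma)$ of the line $pc$. There are $O(\|pc\|/\sigma)$ such points $q$, and each contributes $O(r_{Q'}\cdot r_Q/\|pc\|)$ to the integral. Summation over $p$ gives (iii).

\paragraph{Charging Scheme.}
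Partition the cubes into $O(\log k)$ classes, such that any two cubes $Q$ and $Q'$ in a class with $r_{Q'}\leq r_Q$ satisfy either $r_{Q'}=r_Q$ and $5Q\cap5Q'=\emptyset$, or $\diam(5Q')\leq r_Q/(10k)$. Fix a class. The \emph{parent} of $Q'$ is the smallest larger cube $Q$ in the class with $5Q'\subset5Q$, if there is one. Put
\[R_Q=3Q\setminus\bigcup\{5Q':Q'\text{ is a child of }Q\}.\]
These regions are pairwise disjoint. Indeed, suppose that $x\in3Q\cap3Q'$ and $r_{Q'}<r_Q$. Every cube $Q''$ in the class with $r_{Q''}<r_Q$ and $x\in5Q''$ satisfies $5Q''\subset5Q$, so its parent is either $Q$ or another such cube. Following the parents of $Q'$, we reach a child $Q''$ of $Q$ with $x\in5Q''$. Hence $x\notin R_Q$.

Call $Q$ \emph{exposed} if $\int_{R_Q}f_Q\geq\frac12\int f_Q$. Then (i) and (ii) show that $N$ has length $\Omega(K^2r_Q/k^2)$ in $R_Q$. So the sides of the exposed cubes sum to $O(k^2/K^2)\cdot\|N\|$. If $Q$ is not exposed, then (i) and (iii) show that the sides of its children sum to $\Omega(Kr_Q/k)$, which is at least $2r_Q$ when $C_1$ is large. Each cube has at most one parent, so the cubes that are not exposed account for at most half of the sum of the sides in the class.
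\end{proof}

\subsection{Counting the Greedy Edges}

The \emph{boxes} and \emph{cells} of level $j$ are the dyadic cubes of side $2^j/k$ and $2^j/k^2$, respectively. A cell has diameter at most $\eps\,2^j/20$, and a box $Q$ contains $\nu(Q)$ nonempty cells. The following is a standard property of greedy spanners.

\begin{lemma}\label{lem:cone}
Among the greedy edges of level $j$ that start in a given cell of level $j$, there are $O(k^{2d-2})$ in total, $O(k^{d-1})$ of any given direction, and $O(1)$ that end in any given cell of level $j$.
\end{lemma}
\begin{proof}
All three bounds follow by packing once we show that any two of these edges, $uv$ and $u'v'$, make an angle greater than $\eps/20$. Suppose not, and let $uv$ be the one inserted later. Then
\[\|v'v\|\leq\|uu'\|+\|uv\|-\|u'v'\|+\tfrac{\eps}{20}\|u'v'\|
\qquad\text{and}\qquad \|uu'\|\leq\tfrac{\eps}{20}\|u'v'\|.\]
The walk that jumps from $u$ to $u'$, traverses $u'v'$, and jumps to $v$ has $t$-cost at most $t\|uv\|-0.7\,\eps\|u'v'\|$. This contradicts Observation~\ref{obs:leap}.
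\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each edge of level $j$ has its endpoints in two boxes of level $j$. Orient it away from the box with the larger value of $\nu$, breaking ties arbitrarily, and call this box its \emph{source}. Fix a threshold $K_0\geq C_1k$.

First consider the edges whose source has $\nu<K_0$. For a tube $(w,j,D)$, the set $\phi_w^{-1}(D)$ meets $O(k)$ boxes of level $j$. By Lemma~\ref{lem:cone}, $O(k\cdot K_0\cdot k^{d-1})$ of these edges have any given tube. By Lemma~\ref{lem:tubes}, their total weight is $O(K_0k^d)\cdot\|N\|$.

Next let $K=2^iK_0$ for some $i\geq0$, and consider a box $Q$ with $K\leq\nu(Q)<2K$. An edge with source $Q$ has length $O(k\,r_Q)$. It ends in one of $O(k^d)$ boxes, each with fewer than $2K$ nonempty cells. By Lemma~\ref{lem:cone}, there are $O(\min\{Kk^{2d-2},K^2k^d\})$ such edges. By Lemma~\ref{lem:rich}, the total weight over all these boxes is
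\[O\left(\min\{k^{2d+1}/K,\;k^{d+3}\}\log k\right)\cdot\|N\|.\]
Since $\nu\leq k^d$, there are $O(\log k)$ relevant values of $K$. The choice $K_0=k^{(d+1)/2}$ yields $\|G\|=O(k^{(3d+1)/2}\log k)\,\|N\|$, and $K_0=k^3$ yields $\|G\|=O(k^{d+3}\log^2k)\,\|N\|$. Substitute $k=\Theta(\eps^{-1/2})$, and take the infimum over $N$.
\end{proof}

\begin{remark}
{\rm
Both applications of Observation~\ref{obs:leap} would still give a contradiction if its bound were $(t-\eps/100)\|uv\|$. So it suffices to compare path weights with relative precision $\eps/100$, inserting the edge when in doubt. This version runs in polynomial time in the bit model, as needed for Corollary~\ref{cor:main}.
}
\end{remark}

\section{Hardness of Approximation}\label{sec:hard}

We build a configuration in which many pairs are served by a few hubs, with almost no room to spare. We then replace one endpoint of each pair by a tiny cluster. The points of a cluster can reach a hub cheaply and in time only if a \textsc{Set Cover} instance has a small solution.

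\subsection{The Point Set}

\paragraph{The Frame.}
Let $d'=\lfloor(d-10)/6\rfloor$. Choose pairwise orthogonal subspaces of $\R^d$: $U$ and $V$ of dimension $d'+1$; $X$ and $Y$ of dimension $2d'+1$; two planes $E_1$ and $E_2$; and two lines spanned by unit vectors $e_0$ and $e_3$. For a suitable $m=\Theta(\eps^{-d'/4})$, choose
\begin{itemize}
\item unit vectors $\alpha_1,\ldots,\alpha_m\in U$ and $\beta_1,\ldots,\beta_m\in V$, with pairwise distances at least $\eps^{1/4}$;
\item sets $X_0\subset X$ and $Y_0\subset Y$, each of $m^2$ vectors of norm $\rho=\eps^{3/4}/2$, with pairwise distances at least $10\eps$.
\end{itemize}
Put $A_i=\alpha_i+X_0$ and $B_j=\beta_j+Y_0$, and let $A$ and $B$ be their unions. Every pair in $A\times B$ is at distance $D=\sqrt{2+2\rho^2}$. The \emph{midpoints} are $(\alpha_i+\alpha_{i'})/2$ and $(\beta_i+\beta_{i'})/2$, for $i\neq i'$. The \emph{hubs} are
\[h_{ij}=(\alpha_i+\beta_j)/2+\zeta e_0.\]
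Hub $h_{ij}$ is at distance $\lambda=\sqrt{1/2+\rho^2+\zeta^2}$ from every point in $A_i\cup B_j$. We choose $\zeta=\Theta(\sqrt\eps)$ below, so that $2\lambda$ is very slightly less than $tD$. The \emph{frame} consists of $A$, $B$, the midpoints, and the hubs.

\begin{lemma}\label{lem:frame}
If $a\in A_i$ and $b\in B_j$, then every frame point $z\notin\{a,b,h_{ij}\}$ satisfies $\|az\|+\|zb\|\geq tD+\eps$.
\end{lemma}
\begin{proof}
If $z\in A$, then $\|zb\|=D$ and $\|az\|\geq10\eps$. If $z$ is a midpoint in $U$, then $\Delta=\|a\|-\|z\|=\Omega(\sqrt\eps)$, and we have $\|az\|\geq\Delta$ and $\|zb\|\geq D-\Delta/\sqrt2$. The points of $B$ and the midpoints in $V$ are symmetric. For the other hubs, use
\begin{equation}\label{eq:hubs}
\|ah_{i'j'}\|^2=\lambda^2+\tfrac12\|\alpha_i-\alpha_{i'}\|^2
\qquad\text{and}\qquad
\|h_{i'j'}b\|^2=\lambda^2+\tfrac12\|\beta_j-\beta_{j'}\|^2.
\end{equation}
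The sum of the two distances exceeds $2\lambda$ by $\Omega(\sqrt\eps)$.
\end{proof}

\paragraph{The Clusters.}
For every constant $g$, it is NP-hard to distinguish \textsc{Set Cover} instances with a cover of size at most $\kappa$ from those in which every cover is larger than $g\kappa$~\cite{BGLR93}. We use $g=m^2$. By taking disjoint copies and padding, we may assume that there are $n$ elements and $n$ sets, that each element is in some set, that $\kappa\leq n$, and that $\kappa$ is as large as we wish in terms of $d$ and $\eps$. The notation $\Omega_\eps(\cdot)$ allows dependence on $\eps$. Put
\[
r=1/\kappa,\quad s=n^{-8},\quad \ell=n^{-11},\quad \omega=n^{-30},\quad \sigma=\omega^2/s=n^{-52},\quad \theta=\ell/s=n^{-3},
\]
and choose $\zeta$ such that
\begin{equation}\label{eq:tune}
2\lambda=tD-\sigma(1+n^{-6}).
\end{equation}
Assign equally spaced unit vectors $\xi_e\in E_1$ to the elements $e$, and $\eta_v\in E_2$ to the sets $v$. Their pairwise distances are at least $1/n$.

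The set $S$ is obtained from the frame by replacing each $a\in A_i$ with a \emph{cluster}. The cluster contains the \emph{terminals}
\[z_{e,c}=a+\omega\xi_e+cn\sigma\,e_3,\qquad\text{for all elements $e$ and }c=1,\ldots,n^9.\]
It also contains a \emph{gadget} $(a,j)$ for each $j\in\{1,\ldots,m\}$. With $u=(h_{ij}-a)/\lambda$, this gadget consists of
\begin{itemize}
\item a \emph{connector} $x_{e,v}=a+\ell u+\omega\big((1-\theta)\xi_e+\theta\eta_v\big)$ for each pair $e\in v$;
\item a \emph{relay} $y_v=a+su+\omega\eta_v$ for each set $v$;
\item a \emph{portal} $o=a+ru$.
\end{itemize}
The terminals form one \emph{layer}, and each gadget has three layers. Each layer has diameter $O(\omega)$, and its points are at distance at least $n\sigma$ from each other. Distinct layers are at distance $\Omega_\eps(\ell)$.

\paragraph{Paths Through a Gadget.}
Fix a gadget $(a,j)$. The \emph{excess} of a directed edge $pq$ is $\|pq\|-\langle q-p,u\rangle\geq0$. A path from a terminal $z$ to $h_{ij}$ has weight $\lambda$ plus its total excess. For $b\in B_j$, we have $D\leq\|zb\|\leq D+O(\sigma n^{-8})$. By~\eqref{eq:tune}, if we append the edge $h_{ij}b$ to such a path, then the result is
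\begin{equation}\label{eq:budget}
\text{short if the excess is at most }\sigma(1+n^{-6}),\quad\text{and not short if it exceeds }\sigma(1+2n^{-6}).
\end{equation}

\begin{lemma}\label{lem:gadget}
For $e\in v$, the path $z_{e,c}\,x_{e,v}\,y_v\,o\,h_{ij}$ has excess $\sigma(1+O(n^{-7}))$. A path that starts with $z_{e,c}\,x_{e',v'}$, where $e'\neq e$, or with $z_{e,c}\,x_{e,v'}\,y_v$, where $v'\neq v$, has excess at least $\sigma(1+n^{-5}/4)$.
\end{lemma}
\begin{proof}
Consider one of the edges in question. If it advances by $\Delta\geq\ell$ along $u$, and its component in $E_1\oplus E_2$ is $y$, then its excess is $\|y\|^2/(2\Delta)+O(\sigma n^{-21})$. The error term accounts for the $e_3$-component and for higher-order terms.

If $e'\neq e$, then the first edge has $\|y\|\geq\omega/(2n)$, and excess $\Omega(n\sigma)$. For the path $z_{e,c}\,x_{e,v'}\,y_v$, completing the square shows that the two main terms add up to
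\[
\frac{\|\omega\eta_v-\omega\xi_e\|^2}{2s}+\frac{\|\theta\omega(\eta_{v'}-\eta_v)\|^2}{2\ell(1-\theta)}
=\sigma+\frac{\sigma\theta\,\|\eta_{v'}-\eta_v\|^2}{2(1-\theta)}.
\]
This equals $\sigma$ if $v'=v$, and it is at least $\sigma(1+n^{-5}/2)$ otherwise. Finally, the path $y_v\,o\,h_{ij}$ has excess $O(\omega^2/r)=O(\sigma n^{-7})$.
\end{proof}

\subsection{Weight Analysis}

\begin{lemma}\label{lem:yes}
If there is a cover of size at most $\kappa$, then $\OPT(S)=O(m^5)$.
\end{lemma}
\begin{proof}
For each element $e$, choose a set $v(e)\ni e$ in the cover. Pick a \emph{representative} in each layer, and call the representative of the terminals the \emph{root} of its cluster. Take the following edges.
\begin{enumerate}
\item All edges within a layer, and all edges between representatives in the same cluster.
\item All edges within each $B_j$, and all edges between the roots of the clusters of each $A_i$.
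\item All edges from a hub or midpoint to another hub or midpoint, a root, or a point of $B$.
\item All edges from a representative in a cluster of $A_i$ to the hubs $h_{i1},\ldots,h_{im}$.
\item In each gadget, the paths $z_{e,c}\,x_{e,v(e)}\,y_{v(e)}\,o$, for all $e$ and $c$.
\end{enumerate}
There are $m^3$ clusters and $m^4$ gadgets. The edges within a layer have total weight $O(n^{20}\omega)=o(1)$. The other edges of types 1--4 number $O(m^5)$, and have length $O(1)$. The edges of type 5 have weight $O(n^{10}\ell+ns+\kappa r)=O(1)$ per gadget. So the total weight is $O(m^5)$. We check that every pair has a short path.

\smallskip\noindent\textbf{(1) Pairs in the same cluster.}
The two points are adjacent, or else the path through their representatives has a detour of $O(\omega)$, whereas their distance is $\Omega_\eps(\ell)$.

\smallskip\noindent\textbf{(2) Pairs that correspond to distinct frame points, not in $A\times B$.}
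A point of a cluster reaches its root at a cost of $O(r)$. Now the two points are adjacent, or they correspond to points in $A_i$ and $A_{i'}$ (or in $B_i$ and $B_{i'}$) with $i\neq i'$. In the latter case, the path through the midpoint has stretch at most $1+2\rho^2/\sqrt\eps=1+\eps/2$ in the frame. In both cases there is a margin of $\Omega_\eps(1)$, which absorbs the $O(r)$ terms.

\smallskip\noindent\textbf{(3) A terminal and a point of $B$.}
Use Lemma~\ref{lem:gadget} and~\eqref{eq:budget}.

\smallskip\noindent\textbf{(4) A point of a gadget $(a,j)$, where $a\in A_i$, and a point $b\in B_{j'}$.}
The first point is within distance $O(\omega)$ of $a+\tau u$, for some $\tau\in\{\ell,s,r\}$. The path through its representative and $h_{ij'}$ has a margin of $F(\tau)-O(\omega)$, where
\[F(\tau)=t\,\|a+\tau u-b\|-\|a+\tau u-h_{ij'}\|-\lambda.\]
We have $F(0)>0$ by~\eqref{eq:tune}. Put $\Delta=\|\beta_j-\beta_{j'}\|^2/8$. Then $\langle u,h_{ij'}-a\rangle=\lambda-\Delta/\lambda$, and~\eqref{eq:hubs} gives $\langle u,b-a\rangle=(D^2/2-2\Delta)/\lambda$. Using~\eqref{eq:tune} again,
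\[
F'(0)=1-\frac{\Delta}{\lambda^2}-\frac{tD}{2\lambda}+\frac{2t\Delta}{\lambda D}
=\frac{(t^2-1)\Delta}{\lambda^2}+O(\sigma).
\]
If $j'\neq j$, then $F'(0)=\Omega_\eps(1)$, and so $F(\tau)=\Omega_\eps(\tau)$, as $r$ is small. If $j'=j$, then the second term of $F$ is linear in $\tau$. The first term has second derivative $\Omega_\eps(1)$, because $b$ is at distance $\Omega_\eps(1)$ from the line $ah_{ij}$. Hence $F(\tau)\geq\Omega_\eps(\tau^2)-O(\sigma)$. In both cases the margin is positive, since $\tau^2\geq n^{-22}$ and $\omega=n^{-30}$.
\end{proof}

\begin{lemma}\label{lem:no}
If every cover has more than $m^2\kappa$ sets, then $\OPT(S)\geq m^6/2$.
\end{lemma}
\begin{proof}
Let $H$ be a $t$-spanner for $S$, and fix a gadget $(a,j)$ with $a\in A_i$. Charge to it the edges of $H$ between the cluster of $a$ and $B_j$. Also charge to it the edges spanned by the gadget, the terminals of $a$, and $h_{ij}$, except for those between two terminals. No edge is charged twice. There are $m^4$ gadgets, so it suffices to show that the charge is at least $m^2/2$.

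This is clear if each of the $m^2$ points of $B_j$ has a neighbor in the cluster. Otherwise let $b\in B_j$ have no such neighbor, and fix a simple short path to $b$ from each terminal. By Lemma~\ref{lem:frame}, and since $r$ is small, all interior vertices of such a path are in the cluster or at $h_{ij}$. So the path ends with $h_{ij}b$, and by~\eqref{eq:budget} the rest has excess at most $\sigma(1+2n^{-6})$. The other gadgets are at distance $\Omega_\eps(\ell)$ from the line $ah_{ij}$, and a visit to one would cause an excess of $\Omega_\eps(\ell^2)$, far more than $\sigma$. An edge within a layer, or back to an earlier layer, has excess at least $n\sigma$. Hence the path visits some of the layers of gadget $(a,j)$ in order, with at most one vertex in each.

Suppose that, for some element $e$, none of the paths from the terminals $z_{e,c}$ visits a connector. Their first edges are $n^9$ distinct edges of length at least $s$, and the charge is at least $n\geq m^2$.

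Otherwise Lemma~\ref{lem:gadget} shows that, for each element $e$, some path starts with $z_{e,c}\,x_{e,v}$, where $e\in v$. It continues to the portal or the hub, either directly or through $y_v$. So it contains an edge of length at least $r/2$ that starts at $x_{e,v}$ or $y_v$. Label this edge with $v$. An edge determines its label, and the labels form a cover. There are thus more than $m^2\kappa$ such edges, and the charge is at least $m^2\kappa r/2=m^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The set $S$ has $O(m^4n^{10})$ points, and the frame can be chosen with algebraic coordinates. In polynomial time, round all coordinates to rationals with error at most $n^{-100}$. This changes the weight of any simple path by $O(m^4n^{-90})$, and the length of each edge by a factor of $1+o(1)$. All inequalities on path weights in Lemmas~\ref{lem:yes} and~\ref{lem:no} have a margin of $\Omega(\sigma n^{-6})=\Omega(n^{-58})$, so both lemmas remain valid up to constant factors. The gap between them is $\Omega(m)=\Omega(\eps^{-d'/4})$, and $d'\geq(d-15)/6$.
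\end{proof}

\section{Conclusions}\label{sec:con}

The approximation ratio of the greedy algorithm is $\eps^{-d/2\pm O(1)}$, and every polynomial-time algorithm has ratio $\eps^{-\Omega(d)}$ for $d\geq16$, unless $\mathrm{P}=\mathrm{NP}$. The main remaining problem is to find the optimal coefficient of $d$. In particular, does some efficient algorithm have a smaller coefficient than the greedy algorithm?

Our bounds are not tight in low dimensions. In the plane, the ratio of the greedy algorithm lies between $\Omega(\eps^{-1})$~\cite{LSTTZ24} and $O(\eps^{-7/4}\log^2\eps^{-1})$. Lemma~\ref{lem:tubes} loses only a constant factor, so an improvement would have to come from the edge counts in Section~\ref{sec:boxes}. Theorem~\ref{thm:hard} does not exclude a ratio independent of $\eps$ in the plane. Finally, Observation~\ref{obs:leap} is specific to the greedy algorithm, and our analysis does not cover \textsc{SparseYao}.

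\end{document}
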